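\documentclass[preprint]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mt}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\dow}{\hspace*{\fill}\rule{1.6ex}{1.6ex}\par\medskip}
\newcommand{\dowl}{\hspace*{\fill}\rule{1ex}{1ex}\par\medskip}
\newtheorem{tw}{Theorem}[section]
\newtheorem{prop}[tw]{Proposition}
\newtheorem{lem}[tw]{Lemma}
\newtheorem{assumpt}[tw]{Assumptions}
\begin{document}
\title{A short proof that the quantum `ax+b' group is given by a twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Stachura's twist theorem for a Lie group with three subgroups, and in particular for the quantum `ax+b' group. The cocycle equation reduces to one identity in the group. The density conditions follow from that equation by slicing the multiplicative unitary of the untwisted quantum group. One of the original assumptions is not needed.
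\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem of \cite{PS}, which describes the quantum `ax+b' group of Baaj and Skandalis \cite{Sk,VV} by a twist. The theorem concerns a Lie group $G$ and closed subgroups $A,B,C$, where $BC=G$ while $CA$ is only open and dense. It says that the groupoids of the pairs $(A,C)$ and $(B,C)$ have the same reduced $C^*$-algebra, that a certain partial bisection is a unitary multiplier and a 2-cocycle, and that the twisted comultiplication satisfies the density conditions. The same theorem underlies the construction of the $\kappa$-Poincar\'e group in \cite{kappa}.

In \cite{PS} the cocycle equation is obtained by computing Jacobians and comparing convolution integrals. The density conditions take two further changes of variables and a series of norm estimates, which rest on a uniform measure-theoretic assumption. Here we treat the twist as a continuous function with values in a group of unitaries, so that the comultiplication can be applied to it pointwise. We then show that the density conditions are a formal consequence of the cocycle equation (Lemma \ref{slice}). The estimates disappear, and so does the assumption.

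We first fix notation. Brackets $[\,\cdot\,]$ denote the closed linear span, tensor products of $C^*$-algebras are minimal, and a {\em morphism} is a nondegenerate $*$-homomorphism into a multiplier algebra. Manifolds are second countable, and $L^2(M)$ is the Hilbert space of half densities on $M$. A diffeomorphism $\Phi$ between open subsets of full measure in $M$ defines, by push-forward, a unitary $\widehat\Phi$ on $L^2(M)$. Push-forward respects composition, so identities between such unitaries can be checked on the maps. If $\Phi(y,z)=(\Phi_z(y),z)$, then $\widehat\Phi$ is the decomposable operator $z\mapsto\widehat{\Phi_z}$.

Let $N$ be a nondegenerately represented $C^*$-algebra and $S$ a locally compact space. The multipliers of $N\mt C_0(S)$ are the bounded strictly continuous functions $t:S\to M(N)$. Let $p$ be a continuous map from an open subset of full measure in $M$ to $S$, and let $p^*\varphi$ be multiplication by $\varphi\circ p$ on $L^2(M)$. Then
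\begin{equation}\label{field}
(\id\mt p^*)(t)\ \text{ is the decomposable operator }\ m\mapsto t(p(m)).
\end{equation}
Indeed, this is clear for elementary tensors, and it passes to multipliers by nondegeneracy.

Next we recall the quantum group of a {\em double Lie group} $(G;B,C)$ \cite{DLG}. Here $B,C$ are closed subgroups of a Lie group $G$ with $B\cap C=\{e\}$ and $BC=G$. We write
$$g=b_L(g)c_R(g)=c_L(g)b_R(g),\qquad b\cdot c:=b_R(bc).$$
The last formula is a right action of $C$ on $B$, and $(b,x)\mapsto bx$ identifies its transformation groupoid with a groupoid $G_B$ on the manifold $G$. {\em For points $g_i\in G$ we always put $b_i:=b_L(g_i)$.} Let $\kappa(b,c):=c_L(bc^{-1})^{-1}$. It is the only $k\in C$ with $kb\in Bc$, and
\begin{equation}\label{kappa}
\kappa(b,c)\,b=(b\cdot c^{-1})\,c .
\end{equation}
Left multiplication by the bisection $Bc$ defines an action of $C$ on $G$:
$$L_c(bx):=(b\cdot c^{-1})\,cx=\kappa(b,c)\,bx,\qquad b\in B,\ x\in C .$$

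On $H:=L^2(G)$ put $u_c:=\widehat{L_c}$, and let $\varphi\in C_0(B)$ act as multiplication by $\varphi\circ b_L$. Then $u_c\varphi u_c^*$ is the function $b\mapsto\varphi(b\cdot c)$. The convolution algebra $\sA(G_B)=C_c^\infty(G)$ acts on $H$ by
\begin{equation}\label{pi}
\pi(f)=\int_C f_c\,j(c)^{1/2}u_c\,dc,\qquad f_c(b):=f(bc),
\end{equation}
where $dc$ is a left Haar measure and $j(c):=|\det \mathrm{Ad}_C(c)|$. The closure of its image is
$$D:=C^*_r(G_B)=C_0(B)\rtimes_r C .$$
In particular $C_0(B)\to M(D)$ is a morphism and $c\mapsto u_c\in M(D)$ is strictly continuous. By \cite{DLG} there is a coassociative morphism $\Delta_0:D\to M(D\mt D)$ given by
\begin{equation}\label{Delta0}
\begin{gathered}
\Delta_0(\varphi)(g_1,g_2)=\varphi(b_1b_2),\qquad \Delta_0(u_c)=\widehat{\Lambda_c},\\
\Lambda_c(g_1,g_2):=(L_{\kappa(b_2,c)}g_1,\,L_cg_2).
\end{gathered}
\end{equation}

Let $\sK$ be the algebra of compact operators on $H$. By a {\em multiplicative unitary for} $(D,\Delta_0)$ we mean a unitary $V\in M(\sK\mt D)$ such that
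\begin{equation}\label{V}
\begin{gathered}
V_{23}V_{12}=V_{12}V_{13}V_{23},\qquad \Delta_0(x)=V(x\mt I)V^*\quad(x\in D),\\
D=[(\omega\mt\id)V:\omega\in B(H)_*].
\end{gathered}
\end{equation}
We need one more fact about the untwisted quantum group.

\begin{prop}[\cite{BS,DLG}]\label{known}
Both $(D,\Delta_0)$ and $(D,\Delta_0^{\op})$ have a multiplicative unitary. Here $\Delta_0^{\op}$ is $\Delta_0$ followed by the flip.
\end{prop}

\noindent This is a standard property of locally compact quantum groups \cite{KV}. In our case it is elementary, and the Appendix contains a direct verification.

Section 2 presents the example. The general theorem is proved in Section 3 and applied to the example in Section 4. In Section 5 we read off the formulae on generators. The semiclassical limit, a separate topic of \cite{PS}, is not discussed.

Several works are close to this one. The twist and its algebraic cocycle property are due to Stachura \cite{PS}. De Commer \cite{DC} proved that any cocycle twist of a von Neumann algebraic quantum group is again a quantum group. For general cocycles, however, the underlying $C^*$-algebra can change \cite{DC2}. Bieliavsky, Gayral, Neshveyev and Tuset \cite{BGNT} recovered the `ax+b' cocycle from Kohn--Nirenberg quantization and identified the twisted group with that of Baaj and Skandalis, whose $C^*$-algebra is described in \cite{BSV}. None of the results of \cite{DC,DC2,BGNT,BSV} is used below. The proof of Lemma \ref{slice} combines two known ideas. One is the pentagonal form (\ref{penta}) of the cocycle equation, found in \cite{VV,DC} and \cite[Section 2.1]{NT}. The other is the slicing technique of \cite{BS}, applied to cocycles in \cite{NT}. We know no reference for the lemma itself, though it may be familiar to specialists.

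\section{Setup}\label{setup}

The `ax+b' group is $G=\R\times\R_*$ with the product $(b,a)(b',a')=(b+ab',aa')$. Consider its closed subgroups
$$A:=\{(0,a):a\in\R_*\},\quad B:=\{(z,1):z\in\R\},\quad C:=\{(c-1,c):c\in\R_*\}.$$
We identify $B$ with $\R$ and $C$ with $\R_*$. Clearly $A\cap C=B\cap C=\{e\}$. Since
$$(z,1)(c-1,c)=(z+c-1,c)=(c-1,c)(z/c,1),$$
the triple $(G;B,C)$ is a double Lie group, with $z\cdot c=z/c$ and $\kappa(z,c)=c$.

The quantum group of Baaj and Skandalis comes from the pair $(A,C)$. This pair does not decompose all of $G$, because $CA=\{(b,a):b\neq-1\}$. The next section compares two such pairs in general.

\section{The twist}

\begin{assumpt}\label{zal}
\begin{enumerate}
\item $A,B,C$ are closed subgroups of a Lie group $G$, with $A\cap C=B\cap C=\{e\}$ and $BC=G$.
\item $CA$ is open in $G$.
\item Put $B':=B\cap CA$ and $U:=b_L^{-1}(B')$. The space $\sA(U)$ of elements of $\sA(G_B)$ supported in $U$ is dense in $D$.
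\end{enumerate}
\end{assumpt}

\noindent The first and third assumptions are those of \cite{PS}. The second is weaker than the requirement made there, that $\Gamma:=AC\cap CA$ be open and dense, since $CA=C\Gamma A$. The fourth assumption of \cite{PS} is omitted.

By the first two assumptions, multiplication $C\times A\to CA$ is a diffeomorphism. Hence there is a smooth map $\tau:B'\to C$ determined by
$$\tau(b)\,b\in A .$$
The {\em twist} is the set $\{(b_1\tau(b_2),b_2):b_1\in B,\ b_2\in B'\}\subset G_B\times G_B$. Left multiplication by it is the following diffeomorphism of $G\times U$:
$$T(g_1,g_2):=(L_{\tau(b_2)}g_1,\,g_2).$$
It acts on $\sA(G_B\times U)$ by push-forward. Explicitly,
\begin{equation}\label{TF}
TF=j(\tau(b_2))^{-1/2}\,F\circ T^{-1}.
\end{equation}
Finally, let $\Gamma_A$ be the groupoid over $A$ on the set $\Gamma$. An element $ac=c'a'$ has target $a$ and source $a'$, and its product with $a'c''$ is $acc''$.

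\begin{tw}\label{main}
Under Assumptions \ref{zal} the following hold.
\begin{enumerate}
\item[a)] $C^*_r(\Gamma_A)$ is isomorphic to $D=C^*_r(G_B)$.
\item[b)] The map (\ref{TF}) extends to a unitary $\widehat T\in M(D\mt D)$, and
\begin{equation}\label{cocycle}
(\widehat T\mt I)(\Delta_0\mt\id)(\widehat T)=(I\mt\widehat T)(\id\mt\Delta_0)(\widehat T).
\end{equation}
\item[c)] $\Delta(x):=\widehat T\Delta_0(x)\widehat T^*$ is a coassociative morphism, and
$$[\Delta(D)(D\mt I)]=[\Delta(D)(I\mt D)]=D\mt D .$$
\end{enumerate}
\end{tw}

Since $\sA(U)=C_c^\infty(B')\sA(G_B)$, the third assumption says exactly that the inclusion
$$\iota:C_0(B')\to M(D)$$
is a morphism. We use it only in this form. In particular $C_0(B')$ acts nondegenerately on $H$, so $B\setminus B'$ is a null set.

\medskip\noindent{\em Proof of a):} The map $a\mapsto b_R(a)$ is a diffeomorphism of $A$ onto $B'$, with inverse $b\mapsto\tau(b)b$. We have $ac\in CA$ if and only if $b_R(a)\cdot c\in B'$, and $ac=c'a'$ implies $b_R(a)\cdot c=b_R(a')$. So $ac\mapsto b_R(a)c$ identifies $\Gamma_A$ with the restriction of $G_B$ to $B'$.

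This restriction is open and of full measure in $G$. Its convolution algebra $C_c^\infty(B')\sA(G_B)C_c^\infty(B')$ therefore acts on the same space $H$, by the same operators (\ref{pi}). It is dense in $D$ because $\iota$ is a morphism.\dowl

\noindent{\em Proof of b):} The function $t(b):=u_{\tau(b)}$ is a unitary multiplier of $D\mt C_0(B')$. So $(\id\mt\iota)(t)$ is a unitary multiplier of $D\mt D$, and by (\ref{field}) it is the push-forward $\widehat T$. Left multiplication by the twist commutes with convolution on the right, so $\widehat T\pi(F)=\pi(TF)$ for $F\in\sA(G_B\times U)$. Thus $\widehat T$ extends (\ref{TF}).

The multiplier $(\Delta_0\mt\id)(\widehat T)$ is the image under $\id\mt\id\mt\iota$ of the function $b\mapsto\Delta_0(u_{\tau(b)})$, and $(\id\mt\Delta_0)(\widehat T)=(\id\mt\Delta_0\iota)(t)$. By (\ref{field}) and (\ref{Delta0}) they are, respectively, the push-forwards by the maps sending $(g_1,g_2,g_3)$ to
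$$(L_kg_1,\,L_cg_2,\,g_3)\qquad\text{and}\qquad(L_{\tau(b_2b_3)}g_1,\,g_2,\,g_3),$$
where $c:=\tau(b_3)$ and $k:=\kappa(b_2,c)$. We work on the set where $b_3\in B'$ and $b_2b_3\in B'$, which has full measure.

Put $b_2':=b_L(L_cg_2)=b_2\cdot c^{-1}$. Then $kb_2=b_2'c$ by (\ref{kappa}), so $b_2'=k(b_2b_3)(cb_3)^{-1}$ lies in $B'$. The two sides of (\ref{cocycle}) are the push-forwards by the maps with values
$$(L_{\tau(b_2')k}g_1,\,L_cg_2,\,g_3)\qquad\text{and}\qquad(L_{\tau(b_2b_3)}g_1,\,L_cg_2,\,g_3).$$
These maps coincide, because
$$\tau(b_2')k\;b_2b_3=\big(\tau(b_2')b_2'\big)\big(\tau(b_3)b_3\big)\in A,$$
which means that $\tau(b_2')k=\tau(b_2b_3)$.\dowl

The last statement rests on a lemma that has nothing to do with groupoids.

\begin{lem}\label{slice}
Let $D$ be any nondegenerate $C^*$-algebra of operators on a Hilbert space $H$. Let $\Delta_0:D\to M(D\mt D)$ be a morphism with a multiplicative unitary $V$, as in (\ref{V}). If a unitary $\Omega\in M(D\mt D)$ satisfies
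$$\Omega_{12}(\Delta_0\mt\id)(\Omega)=\Omega_{23}(\id\mt\Delta_0)(\Omega),$$
then $[(D\mt I)\,\Omega\,\Delta_0(D)]=D\mt D$.
\end{lem}

\noindent{\em Proof:} Below, $\omega$ runs through $B(H)_*$. Put
$$Z:=\Omega V,\qquad E:=[(\omega\mt\id)Z].$$
Since $M(D\mt D)\subset M(\sK\mt D)$, the operator $Z$ is a unitary multiplier of $\sK\mt D$. The cocycle equation reads $\Omega_{12}V_{12}\Omega_{13}V_{12}^*=\Omega_{23}V_{23}\Omega_{12}V_{23}^*$. Multiplying it on the right by $V_{12}V_{13}=V_{23}V_{12}V_{23}^*$, we get
\begin{equation}\label{penta}
Z_{12}Z_{13}=Z_{23}Z_{12}V_{23}^* .
\end{equation}

We first show that $E=D$. Rewrite (\ref{penta}) as
$$Z_{12}^*Z_{23}Z_{12}=Z_{13}V_{23},$$
and slice the first two legs with all functionals in $B(H\mt H)_*$. Conjugation by $Z$ permutes these functionals, so the slices of the left side have closed span $E$. Product functionals span a dense subspace, so the slices of the right side have closed span $[ED]$. The functionals $\omega(\,\cdot\,k)$ with $k\in\sK$ span a dense subspace of $B(H)_*$, and therefore
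$$E=[ED]=\big[(\omega\mt\id)\big(Z(\sK\mt D)\big)\big]=[(\omega\mt\id)(\sK\mt D)]=D .$$

For $x=(\omega\mt\id)Z$, equation (\ref{penta}) gives
$$\Omega\Delta_0(x)=Z(x\mt I)V^*=(\omega\mt\id\mt\id)(Z_{12}Z_{13}).$$
Such elements $x$ are dense in $D$. Using now the functionals $\omega(k\,\cdot\,)$ and the equality $(\sK\mt D)Z=\sK\mt D$, we obtain
\begin{align*}
[(D\mt I)\Omega\Delta_0(D)]&=\big[(\omega\mt\id\mt\id)\big((\sK\mt D\mt I)Z_{12}Z_{13}\big)\big]\\
&=\big[(\omega\mt\id\mt\id)\big((\sK\mt D\mt I)Z_{13}\big)\big]=D\mt E=D\mt D .
\end{align*}
\dowl

\noindent{\em Proof of c):} The map $\Delta$ is a morphism because $\widehat T$ is a unitary multiplier. The morphisms $(\Delta\mt\id)\Delta$ and $(\id\mt\Delta)\Delta$ are the conjugates of $(\Delta_0\mt\id)\Delta_0=(\id\mt\Delta_0)\Delta_0$ by the two sides of (\ref{cocycle}), so they are equal.

Exchanging the first and third legs in (\ref{cocycle}) shows that $\widehat T_{21}$ is a cocycle for $\Delta_0^{\op}$. By Proposition \ref{known}, the lemma applies both to $(\Delta_0,\widehat T)$ and to $(\Delta_0^{\op},\widehat T_{21})$. Hence
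$$[(D\mt I)\widehat T\Delta_0(D)]=[(I\mt D)\widehat T\Delta_0(D)]=D\mt D .$$
Multiply on the right by $\widehat T^*$ and take adjoints.\dow

The following formulae explain why $\Delta$ belongs to the pair $(A,C)$.

\begin{prop}\label{formulae}
Put $a_i:=\tau(b_i)b_i\in A$. Then, almost everywhere,
$$\Delta(\varphi)(g_1,g_2)=\varphi(b_R(a_1a_2)),$$
and $\Delta(u_c)$ is the push-forward by $(g_1,g_2)\mapsto(L_{\tilde k}g_1,L_cg_2)$, where $\tilde k\in C$ is determined by $\tilde ka_2\in Ac$.
\end{prop}

\noindent{\em Proof:} The map $T^{-1}$ replaces $b_1$ by $b_1\cdot\tau(b_2)$, and
$$(b_1\cdot\tau(b_2))\,b_2=b_R(b_1a_2)=b_R(a_1a_2).$$
Next, $T\Lambda_cT^{-1}$ has the stated form with $\tilde k=\tau(b_2')\kappa(b_2,c)\tau(b_2)^{-1}$, where $b_2':=b_2\cdot c^{-1}$. By (\ref{kappa}), $\tilde ka_2=\tau(b_2')b_2'c\in Ac$.\dowl

\noindent Once $B'$ is identified with $A$, these are the formulae (\ref{Delta0}) with $A$ in place of $B$.

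\section{`ax+b' again}

The third assumption can also be checked without estimates.

\begin{lem}\label{null}
Suppose that the first two of Assumptions \ref{zal} hold, and that for each $b\in B$ the set $\{c\in C:b\cdot c\notin B'\}$ has Haar measure zero. Then the third assumption holds.
\end{lem}

\noindent{\em Proof:} Otherwise $[C_0(B')D]$ is a proper closed right ideal of $D$, so some state vanishes on it. In the GNS representation of this state, let $\xi$ be the cyclic vector and $P$ the spectral measure of $C_0(B)$. Then $P(B')\xi=0$. Let $\mu:=\langle\xi,P(\cdot)\xi\rangle$. The function
$$h(c):=\|P(B\setminus B')u_c^*\xi\|^2=\mu\{b\in B:b\cdot c\notin B'\}$$
is continuous and nonnegative, and $h(e)=1$. But $\int_Ch(c)\,dc=0$ by Fubini's theorem, a contradiction.\dowl

The fourth assumption of \cite{PS}, taken with $K_1=\{b\}$ and $K_2=\{e\}$, implies the hypothesis of this lemma. So either of the last two assumptions of \cite{PS} suffices without the other. Some redundancy among them was suspected in \cite{kappa}.

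For the groups of Section \ref{setup}, the set $CA$ is open and $B'=\R\setminus\{-1\}$. For fixed $z$, the equation $z/c=-1$ has at most one solution $c$. So Lemma \ref{null} and Theorem \ref{main} give the following result.

\begin{prop}
Let $G$ be the `ax+b' group and $A,B,C$ the subgroups of Section \ref{setup}. Then $C^*_r(\Gamma_A)\cong C^*_r(G_B)=C_0(\R)\rtimes\R_*$. The twist is a unitary multiplier satisfying (\ref{cocycle}), and $\Delta=\widehat T\Delta_0(\cdot)\widehat T^*$ is a coassociative morphism satisfying both density conditions.\dow
\end{prop}

\section{The generators}

We stay with the `ax+b' group. In the coordinates $(z,x)\in B\times C$ we have $L_c(z,x)=(cz,cx)$ and $\tau(z)=(1+z)^{-1}$. The standard generators of the crossed product $D$ are the operator $Y$ of multiplication by $z$, the selfadjoint operator $X$ defined by $u_{e^s}=e^{isX}$, and $J:=u_{-1}$. The relation $u_cYu_c^*=c^{-1}Y$ is the integrated form of $[X,Y]=iY$ and $JY=-YJ$.

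Let $P_\pm$ be the spectral projections of $Y$ for the half-lines $\pm(1+z)>0$. Since $\widehat T$ is the decomposable operator $z_2\mapsto u_{1/(1+z_2)}$, we have
$$\widehat T=\exp\big(-iX\mt\log|I+Y|\big)\,\big(I\mt P_++J\mt P_-\big).$$
(In Section 5 of \cite{PS} the exponent is printed with the opposite sign. The sign above is the one that follows from the definition of the twist.)

In Proposition \ref{formulae} we now have $a_i=(0,(1+z_i)^{-1})$ and $\tilde k=c(1+z_2)/(1+cz_2)$. The first formula of that proposition, and the derivative of the second at $c=1$, give on $C_c^\infty(G\times U)$
$$\Delta(Y)=Y\mt Y+Y\mt I+I\mt Y,\qquad \Delta(X)=X\mt(I+Y)^{-1}+I\mt X .$$
These are the relations of the quantum `ax+b' group as written in \cite{PS}.

\section{Appendix}

This section contains no new results and concerns only the untwisted pair $(B,C)$. We match our notation with that of \cite{DLG,PS} and verify Proposition \ref{known}.

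\medskip\noindent{\em Conventions.} Trivialize half densities on $G$ by a right Haar measure in the variable $c_R(g)$ and a smooth positive measure in the variable $b_R(g)$. Then $u_c\psi=j(c)^{-1/2}\psi\circ L_c^{-1}$. So (\ref{pi}) is convolution by $f$, and $\widehat T$ acts on vectors by the formula (\ref{TF}). Integrating (\ref{Delta0}) as in (\ref{pi}) gives
$$\big(\Delta_0(\pi(f))F\big)(g_1,g_2)=\int_Cj(k)^{-1/2}f(b_1b_2c)\,F(L_k^{-1}g_1,L_c^{-1}g_2)\,dc,$$
where $k=c_L(b_2c)$. This is the formula for $\hat\delta_0$ used in \cite{DLG,PS}.

\medskip\noindent{\em The unitary.} Let $V:=\widehat v$, where
$$v(s,t):=(s',\,c_R(s')t),\qquad s':=s\,b_L(t)^{-1}.$$
Put $t':=t\,b_L(r)^{-1}$. Using $b_L(t')\,b_L(c_R(t')r)=b_L(t'r)=b_L(t)$, one finds that $v_{23}v_{12}$ and $v_{12}v_{13}v_{23}$ both send $(s,t,r)$ to $(s',c_R(s')t',c_R(s't')r)$. This is the pentagon equation.

If $v(s,t)=(g_1,g_2)$, then $t=c_R(g_1)^{-1}g_2$ and $s=g_1b_L(t)$. Hence $b_L(s)=b_L(g_1t)=b_1b_2$. Put $k:=\kappa(b_2,c)$. By (\ref{kappa}), $k':=\kappa(b_1,k)$ equals $\kappa(b_1b_2,c)$, so
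$$v(L_cs,t)=v(k's,t)=(k'g_1,\,c_R(k'g_1)t)=(L_kg_1,\,kg_2)=\Lambda_c(g_1,g_2).$$
Thus $V(x\mt I)V^*=\Delta_0(x)$ for $x=\varphi$ and $x=u_c$, and hence for all $x\in D$.

\medskip\noindent{\em The symmetry.} Put $\theta(g):=c_R(g)b_R(g)^{-1}=b_L(g)^{-1}c_L(g)$. This is an involution, and it is an automorphism of the groupoid $G_B$ because $c_L(bxy)=c_L(bx)\,c_L((b\cdot x)y)$ for $x,y\in C$. So $\sigma:=\mathrm{Ad}\,\widehat\theta$ is an automorphism of $D$. It sends $\varphi$ to the function $b\mapsto\varphi(b^{-1})$. Since $\theta(L_cg)=c\,\theta(g)$, it sends $u_c$ to the push-forward $\lambda_c$ by the left translation $g\mapsto cg$.

Conjugating by $v$, we see that $\Delta_0(\lambda_c)$ is the push-forward by
$$(g_1,g_2)\mapsto(cg_1,\,c_R(cb_1)g_2).$$
Since $\kappa(b^{-1},c)=c_R(cb)$, the multiplier $(\sigma\mt\sigma)\Delta_0(u_c)$ is the push-forward by
$$(g_1,g_2)\mapsto(c_R(cb_2)g_1,\,cg_2).$$
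So $(\sigma\mt\sigma)\Delta_0$ and $\Delta_0^{\op}\sigma$ agree on $u_c$. They clearly agree on $\varphi$, so they are equal. Consequently, if $V$ is a multiplicative unitary for $\Delta_0$, its conjugate by $\widehat\theta\mt\widehat\theta$ is one for $\Delta_0^{\op}$.

\medskip\noindent{\em The slices.} The map $v$ is $(s,t)\mapsto(s\,b_L(t)^{-1},t)$ followed by $(s,t)\mapsto(s,c_R(s)t)$. By (\ref{field}), the first factor comes from a unitary multiplier of $\sK\mt C_0(B)$, and the second from the multiplier $c\mapsto\lambda_c$ of $C_0(C)\mt D$. Hence $V\in M(\sK\mt D)$.

Now trivialize half densities by a left Haar measure of $G$. For $\xi,\eta\in C_c(G)$, the slice of $V$ by the functional $\langle\xi,\cdot\,\eta\rangle$ is
$$\int_C\lambda_c\,F(c,\cdot)\,dc,\qquad F(c,b):=\int_B\overline{\xi(b'c)}\,\eta(b'cb)\,w(b',c,b)\,db',$$
where $w$ is a fixed positive continuous function. The map $(b',c,b)\mapsto(b'c,b'cb)$ is a closed embedding of $B\times C\times B$ in $G\times G$. By the Stone--Weierstrass theorem, the functions $F$ therefore span a subspace of $C_c(C\times B)$ that is dense in the inductive limit topology. So the slices of $V$ have closed span $\sigma(D)=D$.\dowl

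\end{document}
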